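\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{The relativistic KMS condition for all local observables of the thermal $P(\phi)_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bros and Buchholz formulated the {\em relativistic KMS condition} for arbitrary local observables. In the thermal ${\mathscr P}(\phi)_2$ model it has so far been verified for the correlation functions of the basic field.

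We prove it for the $n$-point functions of all elements of the local von Neumann algebras, at every temperature and coupling, with bounds that are uniform in the spatial positions. The result for the Wightman functions follows. We also show that the tube of analyticity is maximal, that the bounds must grow exponentially with the size of the localisation region, and that the condition fails on the norm closure of the local algebras.
\end{abstract}

\section{Introduction}

Consider a relativistic system on a circle of circumference $\ell$, whose energy and momentum obey the spectrum condition $|P|\le H$. Write $x=(x^0,x^1)$, $e=(1,0)$ and $U(x)=\e^{i(x^0H-x^1P)}$. The correlation functions of its Gibbs state,
\begin{equation}\label{gibbs}
\frac{\Tr\bigl(A_1U(z_2-z_1)A_2\cdots A_nU(z_1-z_n+i\beta e)\bigr)}{\Tr\e^{-\beta H}},
\end{equation}
are holomorphic as long as the {\em increments}
\[
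\eta_j:=\Im(z_{j+1}-z_j)\quad(j<n),\qquad \eta_n:=\beta e-\Im(z_n-z_1)
\]
all lie in the open forward light cone $V^+$. We denote this tube in $\mathbb{C}^{2n}$ by $\cT^{(n)}$. If the increments are parallel to $e$, then (\ref{gibbs}) is bounded by $\prod_j\|A_j\|$, and this part of the analyticity survives the thermodynamic limit as the KMS condition \cite{HHW,Ar}. Elsewhere the available bounds grow exponentially with $\ell$.

Bros and Buchholz \cite{BB1} argued that analyticity in the whole tube should nevertheless persist. Their relativistic KMS condition requires that, for {\em every pair of local operators}, the function $x\mapsto\omega_\beta(A\tau_x(B))$ extends holomorphically to $\R^2+iV_\beta$, where $V_\beta:=V^+\cap(\beta e-V^+)$, and is continuous at the edges $\Im z=0$ and $\Im z=\beta e$. They derived such analyticity properties from assumptions on the strength of boundary effects, and gave a version for Wightman fields in \cite{BB2}.

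The thermal ${\mathscr P}(\phi)_2$ model was constructed by H\o egh-Krohn \cite{HK} and by G\'erard and J\"akel \cite{GeJ2}. The relativistic KMS condition for the two-point function of the field was proved in \cite{GeJ3}. The closest earlier work is that of J\"akel and Robl \cite{JR}. Their main theorem states that the $n$-point functions of the field are tempered boundary values of functions holomorphic in the part of $\cT^{(n)}$ where
\begin{equation}\label{JRdomain}
\sum_{j<n}\bigl(\eta_j^0+|\eta_j^1|\bigr)<\beta .
\end{equation}
This is a proper part if $n\ge3$. Both papers exchange space and imaginary time and then use locality on the circle of circumference $\beta$. A general observable in an interval does not become a local operator under this exchange. To our knowledge the condition in its original form has remained open for this model.

Here we prove it, for any number of observables. The Gibbs states on circles converge only exponentially fast, which need not compensate for the exponential growth of (\ref{gibbs}). However, the finite size corrections are governed by a {\em compact} transfer matrix. Suitable linear combinations of Gibbs states on several circles therefore converge at any prescribed exponential rate, while their rate of growth in the tube stays the same. This is extrapolation in the spirit of Richardson, followed by Bernstein's method of deducing analyticity from rapid approximation.

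\paragraph{Content} In Section \ref{sec2} we recall the model on the line and on circles. We then associate a Hilbert--Schmidt transfer operator to every local observable (Proposition \ref{transfer}). Section \ref{sec3} contains the results.
\begin{itemize}
\item[$i.)$] The $n$-point functions of arbitrary local observables are holomorphic in $\cT^{(n)}$. They are continuous on its closure, except possibly where no increment is time-like. For observables in intervals of length $2R$ at time separations up to $t$, they are bounded by $C\e^{c(R+t)}\prod_j\|A_j\|$, whatever their spatial positions (Theorem \ref{main}).
\item[$ii.)$] The Wightman functions are holomorphic in $\cT^{(n)}$, with explicit bounds and tempered boundary values (Theorem \ref{fields}). The proof does not use the results of \cite{GeJ3,JR}.
\item[$iii.)$] The tube cannot be enlarged, the exponential growth in $R$ cannot be avoided, and the condition fails for some quasi-local observables (Theorem \ref{sharp}).
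\end{itemize}
The dependence on $t$ is not settled for $n\ge3$; see Corollary \ref{bounded} and Section \ref{sec4}.

\section{Euclidean fields on the cylinder and on the torus}\label{sec2}

Fix $m,\beta>0$ and a real polynomial ${\mathscr P}$ which is bounded from below. All Wick products refer to the covariance $(-\Delta+m^2)^{-1}$ of the plane. The conventions of \cite{GeJ2,JR} differ from this only by a change of the lower order coefficients of ${\mathscr P}$. Constants may depend on $m,\beta,{\mathscr P}$ and $n$.

\subsection{The thermal model on the line}

Let $\phi,\pi$ be the time-zero fields in the Fock representation, and set $W(f,g):=\e^{i(\phi(f)+\pi(g))}$. For a bounded open interval $I$, let $\cA(I)$ be the von Neumann algebra generated by the $W(f,g)$ with real $f,g\in C_0^\infty(I)$. The elements of these algebras are called {\em local}, and $\mathfrak A$ is the norm closure of their union. We write $\cA_R:=\cA((-R,R))$. The space-time translations $\tau_x$ of the interacting model satisfy $\tau_x(\cA_R)\subset\cA_{R+|x^0|+|x^1|}$.

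Let $S_\beta$ be the circle of circumference $\beta$, and let $\mu_0$ be the Gaussian measure with covariance $(-\Delta+m^2)^{-1}$ on the cylinder $S_\beta\times\R\ni(\alpha,\xi)$. Set $V_I(\phi):=\int_{S_\beta\times I}{:}{\mathscr P}(\phi){:}$. The interacting measure $\mu$ is the limit, as $l\to\infty$, of the normalised measures $\e^{-V_{(-l,l)}}\mu_0$.

\begin{theorem}[\cite{HK,GeJ2}]\label{known}
There is a locally normal, translation invariant and spatially clustering $\beta$-KMS state $\omega_\beta$ on $\mathfrak A$ with the following properties.
\begin{itemize}
\item[$i.)$] The functions
\begin{equation}\label{F}
F_{A_1,\dots,A_n}(x_1,\dots,x_n):=\omega_\beta\bigl(\tau_{x_1}(A_1)\cdots\tau_{x_n}(A_n)\bigr)
\end{equation}
extend analytically in the time variables to the points whose increments lie in $[0,\beta]e$. There they are bounded by $\prod_j\|A_j\|$ {\rm \cite{Ar}}.
\item[$ii.)$] If the $G_j$ are bounded functions of the time-zero field in a bounded interval and $\alpha_1\le\dots\le\alpha_n\le\alpha_1+\beta$, then
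\[
F_{G_1,\dots,G_n}(i\alpha_1e,\dots,i\alpha_ne)=\int\prod_jG_j\bigl(\phi(\alpha_j,\cdot)\bigr)\,\dd\mu .
\]
\item[$iii.)$] $\cA(I)$ is contained in the von Neumann algebra generated by the operators $\tau_{te}(G)$, with $|t|<1$ and $G$ a bounded function of the time-zero field in $I$.
\end{itemize}
\end{theorem}

In the GNS representation, with cyclic vector $\Omega_\beta$, the translations are implemented by $\e^{ix\cdot\bP}$, where $\bP=(L,P)$ and $x\cdot p=x^0p^0-x^1p^1$. We write $\nu_A$ for the spectral measure of $\bP$ in the vector $A\Omega_\beta$. The KMS condition gives
\begin{equation}\label{balance}
\dd\nu_{A^*}(-p)=\e^{-\beta p^0}\dd\nu_A(p).
\end{equation}

\subsection{The model on a circle and Nelson symmetry}

Let $H_\ell^0$ and $P_\ell$ be the free Hamiltonian and the momentum on $S_\ell$. Let $\widehat H_\ell$ be the closure of $H_\ell^0+V^\ell$, where $V^\ell:=\int_{S_\ell}{:}{\mathscr P}(\phi(\xi)){:}\,\dd\xi$. Denote its lowest eigenvalue by $E_\ell$, and set
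\[
H_\ell:=\widehat H_\ell-E_\ell,\qquad U_\ell(x):=\e^{i(x^0H_\ell-x^1P_\ell)}.
\]
Let $\omega^\ell$ be the Gibbs state of $H_\ell$ at inverse temperature $\beta$. We use the following known facts.
\begin{itemize}
\item[$a.)$] $\e^{-sH_\ell}$ is of trace class for $s>0$. The ground state is unique, and in the Schr\"odinger representation it is a positive function in $\bigcap_{p<\infty}L^p$ \cite{HK,SHK}.
\item[$b.)$] $|P_\ell|\le H_\ell$ (Heifets and Osipov \cite{HO}).
\item[$c.)$] If $|I|<\ell$, the identification of Weyl operators extends to a normal isomorphism of $\cA(I)$ onto the corresponding algebra on $S_\ell$. Under this identification $\tau_x(A)=U_\ell(x)AU_\ell(-x)$ for $A\in\cA_R$, provided $2(R+|x^0|+|x^1|)<\ell$. See \cite{GJ2,HK}. The first statement is an instance of the criterion of \cite{AY}, since the two free two-point functions differ by a smooth kernel. The second follows from the Trotter formula, since the free dynamics and the interactions agree locally.
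\item[$d.)$] Let $\mu_0^\ell$ be the free Gaussian measure on the torus $S_\beta\times S_\ell$. The imaginary time correlation functions of the time-zero field in $\omega^\ell$ are those of the normalised measure $\e^{-V_{S_\ell}}\mu_0^\ell$, and \cite{HK}
\begin{equation}\label{nelson}
\frac{\Tr\e^{-\beta\widehat H_\ell}}{\Tr\e^{-\beta H^0_\ell}}
=\int\e^{-V_{S_\ell}}\dd\mu_0^\ell
=\frac{\Tr\e^{-\ell\widehat H_\beta}}{\Tr\e^{-\ell H^0_\beta}}\qquad(\beta,\ell>0).
\end{equation}
\item[$e.)$] If $u$ is a bounded function, then $V_I(\phi+u)$ and $\e^{-V_I(\phi+u)}$ belong to every $L^p$, $p<\infty$, with bounds depending on $u$ only through $\|u\|_\infty$. The same holds for $V^\ell$ at a sharp time (Nelson's estimate \cite{GJ,Si}).
\end{itemize}

Write $[\eta]:=\eta^0-|\eta^1|$, so that $\eta\in V^+$ if and only if $[\eta]>0$. Set
\[
\cT^{(n)}_\delta:=\Bigl\{z\Bigm|\min_j[\eta_j]\ge0,\ \max_j[\eta_j]\ge\delta\Bigr\},
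\qquad \cT^{(n)}_+:=\bigcup_{\delta>0}\cT^{(n)}_\delta .
\]
The set $\cT_+^{(n)}$ is convex and contains the real points. We call a function {\em admissible} if it is continuous on $\cT^{(n)}_+$, holomorphic in $\cT^{(n)}$, and invariant under simultaneous translations of the $z_j$. Such a function is holomorphic on every open strip in a complex line which lies in $\cT_+^{(n)}$, as one sees by moving the strip slightly towards an interior point.

For $A_j\in\cA_R$ and $\ell>2R$, let $F^\ell_{A_1,\dots,A_n}$ be the function (\ref{gibbs}) formed with $H_\ell$ and $U_\ell$. It obeys the {\em cyclic identity}
\begin{equation}\label{cyclic}
F_{A_1,\dots,A_n}(z_1,\dots,z_n)=F_{A_2,\dots,A_n,A_1}(z_2,\dots,z_n,z_1+i\beta e).
\end{equation}

\begin{lemma}\label{volume}
$F^\ell$ is admissible. For $\delta>0$ there is $c(\delta)>0$ such that $|F^\ell|\le\e^{c(\delta)\ell}\prod_j\|A_j\|$ on $\cT^{(n)}_\delta$ for all $\ell\ge1$.
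\end{lemma}

\begin{proof}
By $b.)$, each factor $U_\ell$ in (\ref{gibbs}) is a contraction which depends strongly continuously on $z$, and holomorphically in $\cT^{(n)}$. On $\cT_\delta^{(n)}$ one of these factors is a contraction times $\e^{-\delta H_\ell}$. The denominator is at least $1$. It therefore suffices to bound $\Tr\e^{-\delta H_\ell}$. By (\ref{nelson}) with $\delta$ in place of $\beta$,
\[
\Tr\e^{-\delta H_\ell}\le\e^{\delta E_\ell}\,\Tr\e^{-\delta H_\ell^0}\;\e^{-(\ell-1)E_\delta}\,\Tr\e^{-\widehat H_\delta}.
\]
Testing with the Fock vacuum gives $E_\ell\le C\ell$. Finally,
\[
\log\Tr\e^{-\delta H^0_\ell}=-\sum_{k\in2\pi\mathbb Z/\ell}\log\bigl(1-\e^{-\delta\sqrt{k^2+m^2}}\bigr)\le C_\delta\,\ell. \qedhere
\]
\end{proof}

\subsection{Transfer operators for local observables}

We now regard $\xi$ as the imaginary time. Let $\mathcal H_C$ be the Fock space over $S_\beta$ and $\Omega_C$ the ground state of $H_\beta$. Set
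\[
T:=\e^{-H_\beta},\qquad T^\infty:=|\Omega_C\rangle\langle\Omega_C|,\qquad Z(\ell):=\Tr T^\ell .
\]
The function $Z$ is decreasing, and $T^a\to T^\infty$ in trace norm as $a\to\infty$.

Under $\mu_0$ the fields $\phi_\xi:=\phi(\cdot,\xi)$ form the stationary Markov process with generator $H_\beta^0$. For $I=(a,b)$, let $\Sigma_I$ be the $\sigma$-algebra generated by the $\phi_\xi$ with $a\le\xi\le b$. For $G\in\bigcap_{p<\infty}L^p(\Sigma_I,\mu_0)$, define an operator on $\mathcal H_C$ by
\[
\bigl(\psi,\cK_I(G)\psi'\bigr):=\int\overline{\psi(\phi_a)}\,G\,\psi'(\phi_b)\,\dd\mu_0 .
\]
Its kernel is the conditional expectation of $G$ given $\phi_a,\phi_b$, multiplied by the Mehler kernel of $\e^{-|I|H^0_\beta}$. The Mehler kernel lies in $L^p$ for $p<1+\e^{m|I|}$. By H\"older's inequality $\cK_I(G)$ is therefore a Hilbert--Schmidt operator.

If $S_\ell$ is divided into $r\ge2$ consecutive intervals $J_i$, then
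\begin{equation}\label{slabs}
\Tr\bigl(\e^{-\ell H_\beta^0}\bigr)\int G_1\cdots G_r\,\dd\mu_0^\ell=\Tr\bigl(\cK_{J_1}(G_1)\cdots\cK_{J_r}(G_r)\bigr).
\end{equation}
For bounded functions of finitely many $\phi_\xi$ this is the free Feynman--Kac formula, and a monotone class argument gives the general case. In particular, $\mu_0^\ell$ is absolutely continuous with respect to $\mu_0$ on each $\Sigma_{J_i}$. Hence sharp-time fields and Wick polynomials in a slab are the same random variables on the torus and on the cylinder.

The Feynman--Kac--Nelson formula \cite{Si} reads $\cK_I(\e^{E_\beta|I|-V_I})=T^{|I|}$. It shows that on $\Sigma_I$
\begin{equation}\label{density}
\dd\mu=\rho_I\,\dd\mu_0,\qquad \rho_I:=\Omega_C(\phi_a)\,\e^{E_\beta|I|-V_I}\,\Omega_C(\phi_b)\in L^2(\mu_0).
\end{equation}

To reach all local observables we have to include the momentum $\pi$. It produces a jump of the Euclidean field at $\alpha=0$. For smooth real $f,g$, and $0\le\alpha\le\beta$, set $u(\alpha,\xi):=(\frac12-\frac\alpha\beta)g(\xi)$ and
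\[
\Gamma(f,g):=\exp\Bigl(i\phi(0,f)-\phi\bigl((m^2-\partial_\xi^2)u\bigr)
-\tfrac12\int_0^\beta\!\!\int\bigl(|\nabla u|^2+m^2u^2\bigr)\dd\xi\,\dd\alpha\Bigr).
\]

\begin{lemma}\label{weyl}
For real $f,g\in C^\infty(S_\ell)$,
\[
\Tr\bigl(W(f,g)\e^{-\beta\widehat H_\ell}\bigr)=\Tr\bigl(\e^{-\beta H_\ell^0}\bigr)\int\Gamma(f,g)\,\e^{-V_{S_\ell}(\phi+u)}\,\dd\mu_0^\ell .
\]
\end{lemma}

\begin{proof}
Let $0<\alpha_1<\dots<\alpha_r<\beta$, and let the $G_k$ be bounded functions of the time-zero field. We claim that
\begin{align}
&\Tr\bigl(W(f,g)\e^{-\alpha_1H^0_\ell}G_1\e^{-(\alpha_2-\alpha_1)H^0_\ell}\cdots G_r\e^{-(\beta-\alpha_r)H^0_\ell}\bigr)\nonumber\\
&\qquad=\Tr\bigl(\e^{-\beta H_\ell^0}\bigr)\int\Gamma(f,g)\prod_kG_k\bigl((\phi+u)(\alpha_k,\cdot)\bigr)\dd\mu_0^\ell .\label{free}
\end{align}
Both sides are normal in each $G_k$, so we may take $G_k=\e^{i\phi(h_k)}$. Both sides then factorise over the real Fourier modes of $S_\ell$.

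For a single mode, $(W\psi)(q)=\e^{if(q+g/2)}\psi(q+g)$. The trace is thus $\int\e^{ifq}\,k(q+\frac g2,q-\frac g2)\,\dd q$, where $k$ is the kernel of the product of the other factors. The Feynman--Kac formula expresses $k$ as an integral over Brownian bridges from $q+\frac g2$ to $q-\frac g2$. Such a bridge is a loop based at $q$ plus the path $u$, and the total mass of the bridge measure changes by the factor $\e^{-g^2/2\beta}=\e^{-\frac12\int\dot u^2}$. Expanding the oscillator potential at the shifted path gives the remaining terms of $\Gamma$. This proves (\ref{free}).

Let $V_N$ equal $V^\ell$ where $|V^\ell|\le N$, and $0$ elsewhere. The Dyson series for $\e^{-\beta(H^0_\ell+V_N)}$ converges in trace norm. Inserting (\ref{free}) gives the assertion with $V_N$ in place of $V^\ell$. As $N\to\infty$ the functional integrals converge, since by Jensen's inequality and $e.)$ the integrands are bounded in $L^2$. In particular, the traces of $\e^{-\beta(H_\ell^0+V_N)}$ converge to that of $\e^{-\beta\widehat H_\ell}$, by (\ref{nelson}). These positive operators also converge strongly, because their generators are uniformly bounded below and converge on the core $\mathcal D(H_\ell^0)\cap\mathcal D(V^\ell)$. Hence they converge in trace norm.
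\end{proof}

\begin{proposition}\label{transfer}
There are linear maps $M_I$ from $\cA(I)$ to the Hilbert--Schmidt operators on $\mathcal H_C$, with $M_{I+\xi}\circ\tau_{(0,\xi)}=M_I$, such that the following holds.
\begin{itemize}
\item[$i.)$] $\|M_I(A)\|_2^2\le Z(2|I|)\,\|A\|^2$.
\item[$ii.)$] Let $I_1,\dots,I_r$ be disjoint intervals, each shorter than $\ell$, placed in this order on $S_\ell$. Let $a_i\ge0$ be the length of the gap after $I_i$. For $X_i\in\cA(I_i)$,
\begin{equation}\label{trace}
Z(\ell)\,\omega^\ell(X_1\cdots X_r)=\Tr\bigl(M_{I_1}(X_1)T^{a_1}\cdots M_{I_r}(X_r)T^{a_r}\bigr).
\end{equation}
\item[$iii.)$] For intervals on the line, $\omega_\beta(X_1\cdots X_r)$ equals the right hand side of (\ref{trace}) with $a_r=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
For $f,g\in C_0^\infty(I)$ set
\[
M_I\bigl(W(f,g)\bigr):=\cK_I\bigl(\Gamma(f,g)\,\e^{E_\beta|I|-V_I(\phi+u)}\bigr).
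\]
The Weyl operators are linearly independent, so $M_I$ extends linearly to their span $\cA^0(I)$. For disjointly supported test functions both $W$ and $\Gamma$ are multiplicative. Hence Lemma \ref{weyl}, (\ref{slabs}) and (\ref{nelson}) give (\ref{trace}) for $X_i\in\cA^0(I_i)$.

The bound comes from reflection positivity in $\xi$. Let $I=(0,a)$. Let $\Theta$ be the antilinear isometric automorphism induced by $\xi\mapsto-\xi$ together with complex conjugation in the Schr\"odinger representation. Thus $\Theta W(f,g)=W(-\check f,\check g)$, where $\check f(\xi)=f(-\xi)$. The functional defining $M_{-I}(\Theta W)$ is the reflected complex conjugate of the one defining $M_I(W)$. Therefore $M_{-I}(\Theta A)=M_I(A)^*$ for $A\in\cA^0(I)$. Applying (\ref{trace}) to $I$ and $-I$ on the circle $S_{2a}$ gives
\begin{equation}\label{rp}
\|M_I(A)\|_2^2=Z(2a)\,\omega^{2a}\bigl(A\,\Theta A\bigr)\le Z(2a)\,\omega^{2a}(AA^*)^{1/2}\,\|A\|.
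\end{equation}
By Kaplansky's theorem, every $A\in\cA(I)$ is the strong$^*$ limit of a net in $\cA^0(I)$ bounded by $\|A\|$. By (\ref{rp}) and $c.)$, the images of such a net converge in Hilbert--Schmidt norm, and the limit does not depend on the net. This defines $M_I(A)$. Statements $i.)$ and $ii.)$ pass to the limit.

Now let $\ell\to\infty$ in (\ref{trace}). We find that $\omega^\ell$ converges in norm on each local algebra to a locally normal state $\omega^\infty$, for which $iii.)$ holds. It remains to show that $\omega^\infty=\omega_\beta$.

Let the $G_j$ be as in Theorem \ref{known} $ii.)$. The functions $F^\ell_{G_1,\dots,G_n}(t_1e,\dots,t_ne)$ are holomorphic and uniformly bounded in the usual KMS domain of complex times. At imaginary times they converge to $F_{G_1,\dots,G_n}$, by $d.)$, (\ref{slabs}) and (\ref{density}). By Vitali's theorem they converge in the whole domain. Being uniformly bounded, their boundary values then converge as distributions. By $c.)$ these boundary values also converge pointwise to $\omega^\infty(\prod_j\tau_{t_je}(G_j))$. So $\omega^\infty$ and $\omega_\beta$ agree on such products, and Theorem \ref{known} $iii.)$ and local normality show that they are equal.
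\end{proof}

\section{The relativistic KMS condition for local observables}\label{sec3}

We first construct rapidly convergent approximations to the functions (\ref{F}) and use them to continue these functions to $\cT_+^{(n)}$. We then pass to the field, and finally show that the result is sharp.

\subsection{Extrapolation in the volume}

\begin{lemma}\label{poly}
For every $\Lambda>0$ there are $K\in\mathbb N_0$, $C>0$ and polynomials $q_a(\lambda)=\sum_{k=0}^Kc_k(a)\lambda^k$, $0\le a\le\infty$, such that
\[
\sum_k|c_k(a)|\le C,\qquad \bigl\|T^b\bigl(T^a-q_a(T)\bigr)\bigr\|_2\le C\e^{-\Lambda b}\quad(b\ge1).
\]
\end{lemma}

\begin{proof}
$T$ has finitely many distinct eigenvalues $1=\lambda_0>\dots>\lambda_K$ larger than $\e^{-\Lambda}$. Let $q_a$ be the Lagrange polynomial which takes the values $\lambda_k^a\in[0,1]$ at these points. Its coefficients are bounded uniformly in $a$. The operator $T^a-q_a(T)$ is uniformly bounded and vanishes on the corresponding eigenspaces. On their orthogonal complement, $T^b$ has Hilbert--Schmidt norm at most $\e^{-\Lambda(b-1)}\|T\|_2$.
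\end{proof}

In what follows $\xi\in\R^n$ is identified with the configuration $((0,\xi_1),\dots,(0,\xi_n))$, and $|w|$ is the largest modulus of a component of $w$.

\begin{lemma}\label{approx}
Let $\Lambda>0$, $R\ge1$, $\xi\in\R^n$ and $A_j\in\cA_R$ with $\|A_j\|\le1$. For each integer $N\ge4R$ there is an admissible function $F_N$ such that
\begin{align}
|F_N(w)|&\le C\,\e^{n\,c(\delta)N},&&w\in\cT^{(n)}_\delta,\label{cx}\\
|F_N(w)-F(\xi+w)|&\le C\,\e^{-\Lambda(N/2-2R-4|w|)},&&w\in\R^{2n}.\label{re}
\end{align}
Here $C$ depends only on $\Lambda$ and $\delta$, and $c(\delta)$ is the constant of Lemma \ref{volume}. The $F_N$ obey (\ref{cyclic}) if the $\xi_j$ are permuted along with the $A_j$.
\end{lemma}

\begin{proof}
Divide the points $\xi_j$ into clusters by cutting the line at every gap longer than $N$. Suppose there are $r$ clusters, separated from left to right by gaps $d_1,\dots,d_{r-1}>N$, and put $d_r:=\infty$.

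For $k\in\{0,\dots,K\}^r$, place the clusters rigidly and in the same order on a circle, leaving a gap $N+k_i$ after the $i$-th one. Call the new positions $\xi(k)$ and the circumference $\ell(k)$. Then $N\le\ell(k)\le n(N+K)$. Set
\[
F_N(w):=\sum_k\Bigl(\prod_{i=1}^rc_{k_i}(d_i-N)\Bigr)Z(\ell(k))\,F^{\ell(k)}\bigl(\xi(k)+w\bigr).
\]
Admissibility, (\ref{cyclic}) and (\ref{cx}) follow from Lemmas \ref{volume} and \ref{poly}. At real points $F_N$ and $F$ are bounded by a constant. So it suffices to prove (\ref{re}) when $R+2|w|\le N/4$.

In this case $\tau_{w_j}(A_j)\in\cA_{N/4}$, and by $c.)$ these operators are the same on the line and on all the circles. Let $X_i$ be the product of the operators $\tau_{\xi_j+w_j}(A_j)$ in the $i$-th cluster, ordered by $j$. It is localised in the open $N/4$-neighbourhood $I_i$ of the convex hull of that cluster. Different $X_i$ commute. Proposition \ref{transfer} gives
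\begin{align*}
F(\xi+w)&=\Tr\prod_{i=1}^rM_{I_i}(X_i)\,T^{N/2}\,T^{d_i-N},\\
F_N(w)&=\Tr\prod_{i=1}^rM_{I_i}(X_i)\,T^{N/2}\,q_{d_i-N}(T),
\end{align*}
and $\|M_{I_i}(X_i)\|_2^2\le Z(1)$. Exchanging the factors one at a time and using Lemma \ref{poly}, we bound the difference by $C\e^{-\Lambda N/2}$.
\end{proof}

\subsection{Analyticity of the correlation functions}

Let $t(z):=\max_{i,j}|\Re(z_i^0-z_j^0)|$ be the largest real time separation.

\begin{theorem}[Relativistic KMS condition]\label{main}
For all $n\ge2$ and all local $A_1,\dots,A_n$, the function (\ref{F}) has a unique extension which is continuous on $\cT_+^{(n)}$ and holomorphic in $\cT^{(n)}$. These extensions obey (\ref{cyclic}). For every $\delta>0$ there are $C,c>0$ such that
\begin{equation}\label{bound}
|F_{A_1,\dots,A_n}(z)|\le C\,\e^{c(R+t(z))}\prod_j\|A_j\|
\end{equation}
for all $R\ge1$, $A_j\in\cA_R$ and $z\in\cT_\delta^{(n)}$.
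\end{theorem}

For $n=2$ this contains the condition of Bros and Buchholz, since (\ref{cyclic}) gives $F_{A,B}(0,x+i\beta e)=\omega_\beta(\tau_x(B)A)$.

\begin{proof}
Assume $\|A_j\|\le1$, and fix $\xi\in\R^n$ and $0<\delta<\beta$. Put $s:=1+\delta/(2\beta)$ and $c_1:=n\,c(\delta/2)$. Since $c_1$ does not depend on $\Lambda$, we can choose $\Lambda$ so large that
\begin{equation}\label{choice}
(1-1/s)\,\Lambda/2\ge c_1+1 .
\end{equation}
Let $F_N$ be given by Lemma \ref{approx}, and set $D_N:=F_{N+1}-F_N$.

Let $w=v+iy\in\cT^{(n)}_\delta$. By (\ref{cyclic}) and translation invariance we may assume that $[\eta_n]\ge\delta$ and $y_1=0$. Then $|y|\le\beta$ and $y_n^0+|y_n^1|\le\beta$. The point $v+\zeta y$ has the increments $(\Im\zeta)\eta_j$ for $j<n$, and the last increment $\eta_n-(\Im\zeta-1)y_n$. It therefore lies in $\cT^{(n)}_{\delta/2}$ for $0\le\Im\zeta\le s$.

The function $\zeta\mapsto\e^{-\zeta^2}D_N(v+\zeta y)$ is bounded and continuous on this strip, and holomorphic inside. On the upper edge it is bounded by $C\e^{c_1N}$, by (\ref{cx}). On the real axis it is bounded, by (\ref{re}), by
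\[
C\e^{-\zeta^2+4\Lambda\beta|\zeta|}\,\e^{-\Lambda(N/2-2R-4|v|)}\le C'\e^{-\Lambda(N/2-2R-4|v|)} .
\]
The three lines theorem at $\zeta=i$ and (\ref{choice}) yield
\[
|D_N(w)|\le C\,\e^{-N+\Lambda(2R+4|v|)} .
\]
We sum over $N\ge\lceil4R\rceil$ and use (\ref{cx}) for $F_{\lceil4R\rceil}$. It follows that $F_N$ converges locally uniformly on $\cT_\delta^{(n)}$, and that the limit is bounded by $C\e^{c(R+|v|)}$. The limit is holomorphic in the interior and obeys (\ref{cyclic}). At real points it equals $F(\xi+w)$, by (\ref{re}).

Restricting to the strips $v+\zeta y$ shows that such a function is determined, where $[\eta_n]\ge\delta$, by its real values. By (\ref{cyclic}) the same holds on the rest of $\cT_\delta^{(n)}$. Hence the limits obtained for different $\xi$ and $\delta$ fit together to one admissible extension of $F$, and the extension is unique. To get (\ref{bound}), translate $z$ so that $z_1=0$ and choose $\xi_j=\Re z_j^1$. Then $|v|\le t(z)$.
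\end{proof}

We will use a classical property of positive measures \cite[Theorem 7.1.1]{Lu}. A characteristic function which is analytic at the origin is represented by its integral in a horizontal strip, and the purely imaginary boundary points of the maximal such strip are singular. For $\Psi\in\mathcal D(\e^{-\beta L/4})$ this gives:
\begin{itemize}
\item[$(*)$] If $z\mapsto(\Psi,\e^{iz\cdot\bP}\Psi)$ extends holomorphically from $\Im z=\beta e/2$ to a neighbourhood of the segment from $i\beta e/2$ to $i\eta$, then $\|\e^{-\eta\cdot\bP/2}\Psi\|^2$ is finite and equals the value of the extension at $i\eta$.
\end{itemize}

\begin{corollary}\label{bounded}
The factor $\e^{c\,t(z)}$ in (\ref{bound}) can be omitted
\begin{itemize}
\item[$i.)$] if $n=2$;
\item[$ii.)$] for any $n$, if $|\Im z_j^1|\le\frac15\min(\eta_{j-1}^0,\eta_j^0)$ for all $j$, where $\eta_0:=\eta_n$.
\end{itemize}
\end{corollary}

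\begin{proof}
By $(*)$, $\|\e^{-\eta\cdot\bP/2}A\Omega_\beta\|^2=F_{A^*,A}(0,i\eta)$ for $\eta\in V_\beta$. Hence $F_{A,B}(0,z)=(A^*\Omega_\beta,\e^{iz\cdot\bP}B\Omega_\beta)$, and $i.)$ follows from the Cauchy--Schwarz inequality and continuity.

For $ii.)$, note that the set of increments over which $|F|$ is bounded by a given constant is convex, by (\ref{bound}) and the Phragm\'en--Lindel\"of principle. If all increments are parallel to $e$, Theorem \ref{known} $i.)$ gives the bound. Next let $\eta_{j-1}=(\beta/4,a)$ and $\eta_j=\beta e-\eta_{j-1}$, with $|a|\le\beta/5$. By (\ref{cyclic}) we can move $A_j$ to the last position, and we find
\[
|F|\le\|\e^{-\eta_{j-1}\cdot\bP}A_j\Omega_\beta\|\prod_{i\ne j}\|A_i\|\le C\e^{cR}\prod_i\|A_i\| .
\]
Now let $z$ be as in $ii.)$ and put $b_j:=\min(\eta^0_{j-1},\eta^0_j)/\beta$. Give the $j$-th configuration above the weight $b_j$, with $a=\Im z_j^1/b_j$. What remains of the increments of $z$ is $(\eta_j^0-\frac34\beta b_j-\frac14\beta b_{j+1})e$, a non-negative multiple of $e$. So the increments of $z$ are a convex combination of the two types considered.
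\end{proof}

\subsection{The thermal Wightman distributions}

\begin{theorem}\label{fields}
For each $n\ge2$ there is a unique function $\cW^{(n)}_\beta$, holomorphic in $\cT^{(n)}$, such that
\begin{equation}\label{schwinger}
\int\cW^{(n)}_\beta\bigl((i\alpha_1,\xi_1),\dots,(i\alpha_n,\xi_n)\bigr)\prod_jh_j(\xi_j)\,\dd\xi_j=\int\prod_j\phi(\alpha_j,h_j)\,\dd\mu
\end{equation}
for $h_j\in C_0^\infty(\R)$ and $\alpha_1<\dots<\alpha_n<\alpha_1+\beta$. It has the following properties.
\begin{itemize}
\item[$i.)$] $\cW^{(n)}_\beta(z_1,\dots,z_n)=\cW^{(n)}_\beta(z_2,\dots,z_n,z_1+i\beta e)$.
\item[$ii.)$] On $\cT^{(n)}\cap\cT^{(n)}_\delta$ we have $|\cW_\beta^{(n)}(z)|\le C_\delta\,\e^{c_\delta t(z)}\bigl(\min_j[\eta_j]\bigr)^{-3n}$.
\item[$iii.)$] As $(\eta_1,\dots,\eta_{n-1})\to0$ within a closed subcone of $(V^+)^{n-1}\cup\{0\}$, $\cW_\beta^{(n)}$ converges in the sense of distributions. The limit does not depend on the subcone and is tempered.
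\end{itemize}
\end{theorem}

\begin{proof}
Uniqueness holds because the points in (\ref{schwinger}) form an open subset of a maximal totally real subspace.

Let $h_1,\dots,h_n$ be real and bounded, with compact support. Decompose
\[
\phi(h)=\sum_{k\ge1}B_k(h),\qquad B_k(h):=\phi(h)\,1_{[k-1,k)}(|\phi(h)|).
\]
The $B_k(h)$ are local and $\|B_k(h)\|\le k$. By (\ref{density}), $\phi(0,h)$ has all exponential moments under $\mu$. Hence $\|B_k(h)\Omega_\beta\|\le C\e^{-k}$. For $k\in\mathbb N^n$, let $F_k$ be the correlation function of $B_{k_1}(h_1),\dots,B_{k_n}(h_n)$. Choose $j$ with $k_j=\max_ik_i$.

Let $z\in\cT^{(n)}\cap\cT_\delta^{(n)}$, and put $\epsilon:=\min_i[\eta_i]$ and $\theta:=\epsilon/(2\beta)$. Write the increments of $z$ as $\theta\eta'+(1-\theta)\eta''$, where $\eta'_j=\beta e$ and $\eta_i'=0$ for $i\ne j$. Then $\eta''$ belongs to the base of $\cT^{(n)}\cap\cT^{(n)}_{\delta/2}$. Over $\eta'$, the identity (\ref{cyclic}) moves $B_{k_j}(h_j)$ next to $\Omega_\beta$, so that $|F_k|\le C\e^{-k_j}\prod_ik_i$. Over $\eta''$ we use (\ref{bound}). The three lines theorem, with a Gaussian factor as before, gives
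\[
|F_k(z)|\le C\,\e^{c\,t(z)}\,\e^{-\theta\max_ik_i}\prod_ik_i .
\]
Thus $W_{h_1,\dots,h_n}:=\sum_kF_k$ is holomorphic in $\cT^{(n)}$, and
\begin{equation}\label{smeared}
|W_{h_1,\dots,h_n}(z)|\le C\,\e^{c\,t(z)}\,\epsilon^{-2n}.
\end{equation}
If the $\eta_i$ are parallel to $e$, so are the $\eta_i''$. Theorem \ref{known} $i.)$ can then replace (\ref{bound}), and (\ref{smeared}) holds with $c=0$. By Theorem \ref{known} $ii.)$ and dominated convergence, the value of $W_{h_1,\dots,h_n}$ at $z_j=(i\alpha_j,\xi_j)$ is $\int\prod_j\phi(\alpha_j,h_j(\cdot-\xi_j))\,\dd\mu$.

Let $\chi_0$ be the indicator function of $[0,1]$, and let $\chi_1(\xi):=(1-\xi)\chi_0(\xi)$. Then $\chi_0+\chi_1'$ is the Dirac distribution, so $h=\chi_0*h+\chi_1*h'$ for smooth $h$. Therefore
\[
\cW_\beta^{(n)}:=\sum_{a\in\{0,1\}^n}\prod_j\Bigl(-\frac{\partial}{\partial z_j^1}\Bigr)^{a_j}W_{\chi_{a_1},\dots,\chi_{a_n}}
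\]
satisfies (\ref{schwinger}). Property $i.)$ follows from (\ref{cyclic}). Property $ii.)$ follows from (\ref{smeared}) by Cauchy's estimate on polydiscs of radius $\epsilon/4$ in the variables $z_j^1$.

The bound $ii.)$ implies that the boundary value exists and does not depend on the direction \cite[Theorem 3.1.15]{Ho}. We may therefore compute it along a fixed direction with all $\eta_i$ parallel to $e$. There (\ref{smeared}) is uniform in $\Re z$. Repeated integration along that direction, as in \cite[Theorem IX.16]{RS}, shows that each $W_{\chi_{a_1},\dots,\chi_{a_n}}$ has a tempered boundary value. So does $\cW_\beta^{(n)}$.
\end{proof}

\paragraph{Remark} The boundary values in $iii.)$ are the thermal Wightman distributions of \cite{JR}, which are defined there through the same continuation in time. For the field alone, analyticity in $\cT^{(n)}$ could also be deduced from the theorem of \cite{JR} by Bochner's tube theorem, since $\cT^{(n)}$ is the convex hull of the cyclic images of the region (\ref{JRdomain}). That argument gives no information on general local observables.

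\subsection{Optimality}

At high frequencies the field behaves like a free massless field. The following form of this statement is sufficient here.

\begin{lemma}\label{highfreq}
Let $h\in C_0^\infty(\R)$ with $\|h\|_2=1$, let $\sigma=\pm1$, and put $h_\lambda(\xi):=\sqrt{2\lambda}\,\e^{i\sigma\lambda\xi}h(\xi)$. As $\lambda\to\infty$, the spectral measure of $\bP/\lambda$ in the vector $\Psi_\lambda:=\phi(h_\lambda)\Omega_\beta$ converges weakly to the unit point mass at $(1,\sigma)$. Moreover, $\int|\phi(0,h_\lambda)|^4\dd\mu$ stays bounded.
\end{lemma}

\begin{proof}
Fix $a\ge0$ and $b\in\R$, and set $X_\lambda:=\overline{\phi(0,h_\lambda)}$ and $Y_\lambda:=\phi(a/\lambda,h_\lambda(\cdot-b/\lambda))$. Theorem \ref{known} $ii.)$, applied to truncations of the fields, gives for large $\lambda$
\[
\bigl(\Psi_\lambda,\e^{-(aL+ibP)/\lambda}\Psi_\lambda\bigr)=\int X_\lambda Y_\lambda\,\dd\mu
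=\int X_\lambda Y_\lambda\,\dd\mu_0+\int{:}X_\lambda Y_\lambda{:}_{\mu_0}\,\rho_I\,\dd\mu_0 .
\]
Here $I$ is a fixed interval containing the supports, and the Wick product is taken with respect to $\mu_0$. With $\varepsilon_k:=\sqrt{k^2+m^2}$, the first term on the right is
\[
\int\frac{\dd k}{2\pi}\,2\lambda\,|\hat h(k-\sigma\lambda)|^2\,\e^{-ikb/\lambda}\,
\frac{\e^{-a\varepsilon_k/\lambda}+\e^{-(\beta-a/\lambda)\varepsilon_k}}{2\varepsilon_k(1-\e^{-\beta\varepsilon_k})}
\longrightarrow\e^{-a-i\sigma b}.
\]
The Gaussian variables $X_\lambda,Y_\lambda$ are bounded in $L^2(\mu_0)$, and their covariance with any fixed smeared field tends to $0$. Hence ${:}X_\lambda Y_\lambda{:}_{\mu_0}\to0$ weakly in $L^2(\mu_0)$, and the second term tends to $0$ by (\ref{density}).

Taking $b=0$ and $a=0,1,2$ gives $\|\Psi_\lambda\|\to1$ and $\|(\e^{-L/\lambda}-\e^{-1})\Psi_\lambda\|\to0$. Taking $a=0$ shows that the distribution of $P/\lambda$ concentrates at $\sigma$. The bound on the fourth moment also follows from (\ref{density}).
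\end{proof}

\begin{theorem}\label{sharp}
\quad
\begin{itemize}
\item[$i.)$] The function $z\mapsto\cW_\beta^{(2)}(0,z)$ is singular at every point of $i\,\partial V_\beta$.
\item[$ii.)$] For no $n\ge2$ do all the functions of Theorem \ref{main} extend holomorphically to a common connected open tube larger than $\cT^{(n)}$.
\item[$iii.)$] Let $\eta\in V_\beta$ with $\eta^1\ne0$. There is $c>0$ such that, for all large $R$, some unitary $A\in\cA_R$ satisfies $F_{A^*,A}(0,i\eta)\ge\e^{cR}$.
\item[$iv.)$] There is an $A\in\mathfrak A$ for which $F_{A^*,A}$ is not the boundary value of a function holomorphic in $\cT^{(2)}$.
\end{itemize}
\end{theorem}

\begin{proof}
$i.)$ Suppose that the function extends to a ball around $i\eta_*$, with $\eta_*\in\partial V_\beta$. By the symmetry $z\mapsto i\beta e-z$ we may assume that $\eta_*\in\partial V^+$. Choose $\eta$ slightly beyond $\eta_*$ on the ray from $\beta e/2$, and choose $\sigma$ with $\eta\cdot(1,\sigma)<0$.

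Let $h$ have sufficiently small support. Then $(\Psi_\lambda,\e^{iz\cdot\bP}\Psi_\lambda)$, which is $\cW_\beta^{(2)}$ smeared with $\overline{h_\lambda}$ and $h_\lambda$, satisfies the hypothesis of $(*)$. Hence
\[
\|\e^{-\eta\cdot\bP/2}\Psi_\lambda\|^2\le C\|h_\lambda\|_1^2\le C'\lambda .
\]
On the other hand, let $\Pi_\lambda$ be the spectral projection of $\bP$ for the set $\{\eta\cdot p\le-\gamma\lambda\}$, where $\gamma:=-\frac12\,\eta\cdot(1,\sigma)>0$. Lemma \ref{highfreq} gives $\|\Pi_\lambda\Psi_\lambda\|\to1$. So the left hand side grows exponentially in $\lambda$, a contradiction.

$ii.)$ A larger connected open tube contains a boundary point of $\cT^{(n)}$ at which one increment $\eta_j$ lies in $\partial V^+$ and all the others lie in $V^+$. By (\ref{cyclic}) we may assume $j=1$. Take $A_1=A^*$, $A_2=A$, and $A_i=1$ for $i>2$. Then all functions $F_{A^*,A}(0,\cdot)$ extend to a common neighbourhood of a point $i\eta_*$, with $\eta_*\in\partial V_\beta\cap\partial V^+$.

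Choose $\eta$ and $\sigma$ as in $i.)$, and let ${\rm supp}\,h\subset I$. By $(*)$ and the closed graph theorem,
\[
\|\e^{-\eta\cdot\bP/2}A\Omega_\beta\|\le C\|A\|\qquad\text{for all }A\in\cA(I).
\]
Let $A_\lambda$ be the normal operator $\phi(h_\lambda)$, truncated where its modulus exceeds $N$. By the fourth moment bound we can fix $N$ such that $\|A_\lambda\Omega_\beta-\Psi_\lambda\|\le\frac14$ for all large $\lambda$. Then $\|\Pi_\lambda A_\lambda\Omega_\beta\|\ge\frac12$ for large $\lambda$, while $\|A_\lambda\|\le N$. This is again a contradiction.

$iii.)$ We use the fact that a thermal state is not passive for a moving observer; compare \cite{PW,Ku}. For local $A$ and a Schwartz function $f$, write $A_f:=\int f(x)\tau_x(A)\,\dd x$.

First, the spectrum of $\bP$ is closed under subtraction. Given $p,p'$ in the spectrum, take $X,X'$ of the form $A_f$, with energy-momentum transfer near $p$ and $p'$, which do not annihilate $\Omega_\beta$. By (\ref{balance}), $X'^*\Omega_\beta\ne0$. The vector $\tau_{(0,\xi)}(X'^*)X\Omega_\beta$ has spectrum near $p-p'$. By locality and clustering, its norm tends to $\|X'^*\Omega_\beta\|\,\|X\Omega_\beta\|\ne0$ as $\xi\to\infty$.

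Let $\sigma$ be the sign of $\eta^1$, and let $\vartheta>0$ be small. By Lemma \ref{highfreq}, the spectrum then contains points at distance $o(\lambda)$ from
\[
\lambda(1,\sigma)-(1-\vartheta)\lambda(1,-\sigma)=\lambda\bigl(\vartheta,(2-\vartheta)\sigma\bigr).
\]
It therefore meets the open cone $\mathcal C:=\{p\mid p^0>0,\ \eta\cdot p<0\}$. Choose $X=A_f$ with energy-momentum transfer in a compact subset of $\mathcal C$ and $X\Omega_\beta\neq0$. Put $B:=X+X^*$, and let $\partial$ be the generator of $s\mapsto\tau_{s\eta}$. By (\ref{balance}),
\[
-i\,\omega_\beta(B\,\partial B)=\int\eta\cdot p\;\dd\nu_B=\int_{\mathcal C}(\eta\cdot p)\bigl(1-\e^{-\beta p^0}\bigr)\dd\nu_X<0 .
\]
The left hand side is continuous in $f$. So we can replace $f$ by a smooth function of compact support and keep it negative. Then $B$ and $\partial B$ belong to some $\cA(J)$.

For $Y:=\e^{i\epsilon B}$ we have $Y^*\partial Y=i\epsilon\,\partial B+\frac{\epsilon^2}2[B,\partial B]+O(\epsilon^3)$. Since $\omega_\beta\circ\partial=0$, it follows that $\gamma:=i\,\omega_\beta(Y^*\partial Y)>0$ for small $\epsilon>0$. Let $A:=\prod_{k=1}^N\tau_{(0,k|J|)}(Y)$. By locality, $A^*\partial A$ is the sum of $N$ translates of $Y^*\partial Y$. Thus $\int\eta\cdot p\;\dd\nu_A=-N\gamma$, and Jensen's inequality gives
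\[
F_{A^*,A}(0,i\eta)=\int\e^{-\eta\cdot p}\,\dd\nu_A\ge\e^{N\gamma}.
\]
For large $R$ we have $A\in\cA_R$ with $N=\lfloor R/(2|J|)\rfloor$.

$iv.)$ Otherwise $(*)$ shows that $A\mapsto\e^{-\eta\cdot\bP/2}A\Omega_\beta$ is defined on all of $\mathfrak A$, with $\eta$ as in $iii.)$. By the closed graph theorem this map is bounded, which contradicts $iii.)$.
\end{proof}

\paragraph{Remark} The relativistic KMS condition is sometimes stated for all elements of the $C^*$-algebra, for instance in \cite[Definition 2.1]{GeJ3}. Part $iv.)$ shows that the restriction to local operators made in \cite{BB1} cannot simply be dropped.

\section{Summary and Outlook}\label{sec4}

The thermal ${\mathscr P}(\phi)_2$ model satisfies the relativistic KMS condition as Bros and Buchholz formulated it, for any number of local observables. The tube of analyticity is the largest possible, and the dependence of the bounds on the size of the localisation region has the right order.

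One question is left open. For $n\ge3$ we do not know whether the factor $\e^{c\,t(z)}$ can be replaced by a polynomial throughout the tube. Such a bound on the Wightman functions is what the momentum space version of the condition in \cite{BB2} asks for. Corollary \ref{bounded} removes the factor for local observables in an open sub-tube around the usual KMS domain, but not beyond. In higher dimensions the transfer matrix is not compact, so that Lemma \ref{poly} would need a substitute.

\end{document}
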